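\documentclass[reqno]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Non-uniqueness of Transonic Flows past a Profile]
{Non-uniqueness of Shock-Free Transonic Flows past a Convex Profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a steady plane potential flow of a polytropic gas is not
determined by the profile, the subsonic velocity at infinity and the
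circulation, even if it has no shocks. For every $m$ we construct
strictly convex, nearly circular profiles that carry two different
transonic flows of class $C^m$ with the same data. The profile is
fore--aft symmetric and the flows are not. The free stream is slow,
and the supersonic region is a ring around the profile. The maximal
Mach number can be arbitrarily close to one, so the bound $M<1$ in the
classical uniqueness theorem for subsonic flows cannot be raised. The
proof rests on a resonance of the compressible vortex, a positive
commutator estimate that avoids small divisors, and a fixed point
argument for a free boundary in the hodograph plane.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

In this paper we give a negative answer to the uniqueness question for
transonic potential flow past a profile with prescribed circulation.
We find two shock-free flows past one convex profile that have the
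same subsonic velocity at infinity and the same circulation.

The velocity $v$ of a steady plane potential flow of a polytropic gas
with adiabatic exponent $\gamma>1$ satisfies
\begin{equation}\label{eq}
\operatorname{curl}v=0,\qquad \operatorname{div}\big(\rho(|v|)v\big)=0 .
\end{equation}
In suitable units the density, the sound speed and the Mach number are
the following functions of the speed $q=|v|<\hat q:=\sqrt{2/(\gamma-1)}$:
$$
\rho=\Big(1-\frac{\gamma-1}{2}q^2\Big)^{\frac1{\gamma-1}},\qquad
c^2=\rho^{\gamma-1},\qquad M=\frac qc .
$$
The system is elliptic where $M<1$, that is, where
$q<c_*:=\sqrt{2/(\gamma+1)}$. It is hyperbolic where $q>c_*$.

For subsonic flows past a profile, existence and uniqueness were
settled in the 1950s by Shiffman \cite{Sh}, Bers \cite{B1}, and Finn
and Gilbarg \cite{FG1,FG2}. In particular, a uniformly subsonic flow
is determined by its velocity at infinity and its circulation. Much
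less is known once supersonic regions appear; see \cite{B2,Ch,M2} for
the background. Morawetz \cite{M1} proved uniqueness theorems for
perturbations of a flow with a supersonic pocket, and deduced that
shock-free flows of this kind do not survive general changes of the
profile. Her results do not say whether a profile that has one
shock-free flow can have another.

Computations have long suggested that uniqueness fails. Steinhoff and
Jameson \cite{SJ} found several numerical solutions of the potential
equation for one airfoil, and further examples, also for the Euler
equations, are in \cite{Ja,Ku,SJM}. These solutions contain shocks,
and their circulation is determined by the Kutta condition. To our
knowledge there has been neither a uniqueness theorem for transonic
flows past a profile nor a proved example of two smooth or piecewise
smooth flows with the same data.

Our flows are close to the compressible vortex outside a circle
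\cite[\S104]{CF}. This flow and its infinitesimal disturbances were
already considered by Taylor \cite{Ta} and Bateman \cite{Ba}, and we
claim no novelty for the linear resonance used below. The closest
nonlinear results concern spiral flows, which cross the boundary of an
annulus with nonzero radial velocity. Weng, Xin and Yuan \cite{WXY}
proved existence and local uniqueness near these flows. Weng and Yang
\cite{WY} treated general three-dimensional perturbations, and showed
that uniqueness can fail in the linearized problem for certain oblique
exit conditions. Along a solid wall there is no radial flux, and sound
waves are reflected forever between the wall and the sonic line. As in
the Dirichlet problem for the wave equation \cite{Jo}, this produces
small divisors, so a resonance does not by itself lead to a
bifurcation.
\smallskip

We next pose the boundary value problem and collect the special
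solutions that we need. The main theorem follows them, and it is proved
in Section 2.

Let $P\subset\mathbf R^2$ be a bounded convex domain with $C^2$
boundary and unit normal $N$, and let
$\Omega=\mathbf R^2\setminus\bar P$. Given $q_\infty\in[0,c_*)$ and
$\Gamma\in\mathbf R$, we require
\begin{equation}\label{bc}
v\cdot N=0\ \text{ on }\p P,\qquad
\lim_{|x|\to\infty}v=(q_\infty,0),\qquad
\oint_{\p P}v\cdot dx=\Gamma .
\end{equation}

\begin{definition}\label{d1}
A \emph{shock-free flow of class $C^m$}, $m\ge2$, with data
$(P,q_\infty,\Gamma)$ is a field $v\in C^m(\bar\Omega)$ with
$\sup|v|<\hat q$ that satisfies \eqref{eq} in $\Omega$ and \eqref{bc}.
\end{definition}

We use Chaplygin's hodograph method \cite{B2,CF}. Write
$v=qe(\theta)$, where $e=(\cos\theta,\sin\theta)$ and
$\theta\in\mathbf T=\mathbf R/2\pi\mathbf Z$. Put
$n=e^\perp=(-\sin\theta,\cos\theta)$ and $\mu=1/(\rho q)$, so that
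$\mu'=\mu(M^2-1)/q$. Consider the linear system
\begin{equation}\label{H}
u_q=-\mu'\psi,\qquad u_{\theta\theta}+u=-\mu\,(q\psi)_q,
\end{equation}
and the map $X=-u_\theta\,e+(u+\mu\psi)\,n$. From \eqref{H} we get
$$
X_q=\mu'\psi_\theta\,e+\mu\psi_q\,n,\qquad
X_\theta=\mu q\psi_q\,e+\mu\psi_\theta\,n,
$$
and therefore
\begin{equation}\label{jac}
\det(X_q,X_\theta)=-\mu^2q\Big(\psi_q^2+\frac{1-M^2}{q^2}\psi_\theta^2\Big).
\end{equation}
Eliminating $u$ gives Chaplygin's equation
\begin{equation}\label{chap}
\psi_{\sigma\sigma}+K\psi_{\theta\theta}=0,\qquad
\sigma=\int_q^{c_*}\frac{\rho(t)}{t}\,dt,\qquad K=\frac{1-M^2}{\rho^2},
\end{equation}
where $dK/dq=-(\gamma+1)M^4/(q\rho^2)<0$. We have
$\rho q\,n\cdot dX=d\psi$, and \eqref{chap} says that the form
$q\,e\cdot dX$ is closed. Hence, wherever $X$ is a diffeomorphism,
$v(X(q,\theta))=qe(\theta)$ defines a solution of \eqref{eq} with
stream function $\psi$.

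In the subsonic range we also use the variable $j=\rho v$ and put
$r=|j|=\rho q$. For $\Psi=ru$ the system \eqref{H} becomes
\begin{equation}\label{L}
L\Psi:=\Delta_j\Psi-M^2\Psi_{rr}=0,\qquad
\psi=r\Psi_r-\Psi,\qquad X=(\nabla_j\Psi)^\perp .
\end{equation}
The operator $L$ is elliptic and has no lower order terms. Its
Cartesian coefficients are smooth, also at $j=0$.

The vortex whose wall speed is $q_0>c_*$ is given by
\begin{equation}\label{vortex}
\psi_0=\int_q^{q_0}\frac{\rho(t)}t\,dt,\qquad u_0=\frac1q-\mu\psi_0,
\qquad X=\frac nq .
\end{equation}
Note that $u_0(q_0)=1/q_0$, $u_0'(q_0)=0$ and $u_0''(q_0)>0$.

The separated solutions $(U_k(q),Z_k(q))e^{\pm ik\theta}$ of \eqref{H}
satisfy
\begin{equation}\label{ode}
U'=-\mu'Z,\qquad \mu\,(qZ)'=(k^2-1)U .
\end{equation}
Up to constant factors, we take $(U_1,Z_1)=(1,0)$, and for $k\ge2$ we
take for $Z_k$ the Frobenius solution of
$Z_{\sigma\sigma}=k^2KZ$ that equals $q^k$ times an analytic function
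of $q^2$. Then $rU_ke^{\pm ik\theta}$ is smooth at $j=0$. For
$q\ge c_*$ let
$$
\nu(q)=\int_{c_*}^q\sqrt{M(t)^2-1}\,\frac{dt}t
$$
be the Prandtl--Meyer angle. Since $\mu'=\mu q\nu'^2$, in the
supersonic range \eqref{H} is equivalent to
\begin{equation}\label{hyp}
\mu\nu'\,\p_\nu\Big(\frac{\p_\nu u}{\mu\nu'}\Big)=u_{\theta\theta}+u,
\qquad \psi=-\frac{u_q}{\mu'} .
\end{equation}

\begin{lemma}\label{l1}
Let $I\subset(c_*,\hat q)$ be a compact interval of positive length.

$(1)$ There are nonvanishing functions $N_k(q)$ such that, uniformly on
$I$ as $k\to\infty$,
$$
\big(U_k,\,k^{-1}\p_\nu U_k\big)=N_k\Big\{\Big(\cos\big(k\nu+\tfrac\pi4\big),
\,-\sin\big(k\nu+\tfrac\pi4\big)\Big)+O(k^{-1})\Big\}.
$$

$(2)$ Normalize the solutions so that $|U_k|+k^{-1}|U_k'|\le C$ at some
fixed point of $I$. Then $|\p_q^iU_k|+|\p_q^iZ_k|\le C_ik^{i+2}$ for all
$i\ge0$, on each compact subinterval of $(0,\hat q)$.

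$(3)$ There are $q_0\in I$ and an integer $\ell\ge2$ such that, with
$\nu_0=\nu(q_0)$:

$(\mathrm i)$ $U_\ell(q_0)=0$ and $|\cos2\ell\nu_0|\le\frac12$;

$(\mathrm{ii})$ if $k\ge1$ and $U_k(q_0)=0$, then $U_{k+\ell}'(q_0)\ne0$
and $U_{k+2\ell}(q_0)\neq0$.
\end{lemma}

\begin{proof}
Let $k\ge2$. For small $q$ we have $Z_k\p_\sigma Z_k<0$, and this
product increases with $\sigma$ where $K>0$. Hence
\begin{equation}\label{mono}
Z_k\,\p_\sigma Z_k<0\qquad\text{for all }\sigma\ge0 .
\end{equation}

(1) We use the turning point theorem \cite[Ch.~11, Theorem 3.1]{Ol}.
On a compact $\sigma$-interval containing the simple zero $\sigma=0$ of
$K$, let $\zeta$ be the smooth increasing solution of
$\zeta\zeta'^2=K$. The theorem states that $Z_{\sigma\sigma}=k^2KZ$ has
solutions approximated by $\zeta'^{-1/2}\mathrm{Ai}(k^{2/3}\zeta)$ and
$\zeta'^{-1/2}\mathrm{Bi}(k^{2/3}\zeta)$. The errors in the solutions
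and in their first derivatives are $O(1/k)$ relative to the envelopes
of the corresponding Airy functions and their derivatives.

Expand $Z_k$ in this basis. By \eqref{mono} at a fixed $\sigma>0$, the
coefficient of the second solution is exponentially small compared with
that of the first. On $I$ we have $\frac23(-\zeta)^{3/2}=\nu$. So the
asymptotics of $\mathrm{Ai}$ show that $(Z_k,k^{-1}\p_\nu Z_k)$ is
proportional to
$\big(\cos(k\nu-\frac\pi4),-\sin(k\nu-\frac\pi4)\big)+O(1/k)$.
Now (1) follows from \eqref{ode} and $\mu'=\mu q\nu'^2$.

(2) On compact supersonic intervals, \eqref{hyp} and Gronwall's
inequality bound $U_k^2+k^{-2}(\p_\nu U_k)^2$. There
$|Z_k|\le Ck$ and $|Z_k'|\le Ck^2$. The quantity
$(\p_\sigma Z_k)^2-k^2KZ_k^2$ is nondecreasing in $q$, so
$|\p_\sigma Z_k|+|Z_k|\le Ck^2$ down to $q=c_*$. By \eqref{mono} and
the equation, $|Z_k|$ and $|\p_\sigma Z_k|$ decrease as $q$ decreases
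from $c_*$. The same bound therefore holds for $q<c_*$. The remaining
bounds follow from \eqref{ode} by differentiation.

(3) By (1) there is $k_*\ge2$ with the following property for
$k\ge k_*$ and $q\in I$. Modulo $\pi$, the number $k\nu(q)$ lies within
$\frac1{10}$ of $\frac\pi4$ if $U_k(q)=0$, and within $\frac1{10}$ of
$\frac{3\pi}4$ if $U_k'(q)=0$. Choose a subinterval of $I$ on which
none of $U_1,\dots,U_{k_*}$ vanishes. For large $\ell$, (1) shows that
$U_\ell$ has a zero $q_0$ in this subinterval. Then $2\ell\nu_0$ is
within $\frac15$ of $\frac\pi2$ modulo $\pi$, which gives (i).

If $U_k(q_0)=0$, then $k>k_*$. Modulo $\pi$, $(k+\ell)\nu_0$ is within
$\frac15$ of $\frac\pi2$, and $(k+2\ell)\nu_0$ is within $\frac3{10}$ of
$\frac{3\pi}4$. This gives (ii).
\end{proof}

Let $R(x_1,x_2)=(-x_1,x_2)$. Our main result is the following.

\begin{theorem}\label{thm1}
Let $\gamma>1$, $M_0>1$, $0<\tau<M_0-1$, and let $m\ge2$ be an integer.
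There is $q^\sharp\in(0,c_*)$ such that for every
$q_\infty\in[0,q^\sharp]$ there are a profile $P$ and a number $\Gamma$
with the following properties.

$(1)$ $P$ is strictly convex, $RP=P$, and the support function of $P$ is
within $\tau$ of $1$ in $C^{m+2}(\mathbf T)$.

$(2)$ There are two different shock-free flows $v$ and $\tilde v$ of
class $C^m$ with data $(P,q_\infty,\Gamma)$. They are related by
$\tilde v(x)=-Rv(Rx)$.

$(3)$ For both flows, $M\le M_0+\tau$ in $\bar\Omega$ and
$M\ge M_0-\tau$ on $\p P$. The supersonic region is the ring between
$\p P$ and a closed sonic curve.
\end{theorem}

\begin{remark}
As $M_0$ may be close to $1$, uniqueness fails in the class
$\{M<M_1\}$ for every $M_1>1$. Both flows are classical solutions of
the full steady Euler system with constant entropy. No entropy
condition can therefore exclude either of them.
\end{remark}

The proof is carried out in the hodograph plane, where the wall is a
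free boundary $q=Q(\theta)>c_*$. On it $\psi=0$, or equivalently
$u_q=0$. This point of view goes back to Brezis and Stampacchia
\cite{BS}, who used it for subsonic flows. If we put
$p(\theta)=u(Q(\theta),\theta)$, then $p'=u_\theta(Q,\theta)$, and the
wall is the curve
\begin{equation}\label{wall}
W(\theta)=X(Q(\theta),\theta)=-p'e+pn,\qquad W'=-(p+p'')e .
\end{equation}
So $p$ is the support function of $P$ in the direction $n(\theta)$. It
is enough to find a solution of \eqref{H}, with the right singularity
at the free-stream velocity, for which \emph{$p$ is even and $Q$ is
not}.

We start from $u_0+\ep U_\ell\sin\ell\theta$ and try to remove the odd
part of $p$. Only this part is prescribed, while both the odd and the
even part of $u$ are at our disposal. We use the extra freedom to
invert the linearized problem from the right, with norm $O(1/\ep)$ and
without loss of derivatives. The estimate behind this is a positive
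commutator argument of the kind used for internal waves in \cite{CS}.
Here it compares the reflections of sound waves in the flow with those
in its mirror image.

\section{Proof of main result}

Choose an interval $I$ on which $|M-M_0|<\tau/2$, and fix $q_0$ and
$\ell$ as in Lemma \ref{l1}(3). We shall choose, in this order, a large
even integer $s\ge\max(6,m+3)$, a small $\ep>0$, and a small
$q^\sharp$. Constants $C$ may depend on $s$, but not on $\ep$ or
$q_\infty$.

We write $\|\cdot\|_t$ for the norm of $H^t(\mathbf T)$, and
$\|\cdot\|$, $\ip\cdot\cdot$ for the norm and scalar product of real
$L^2(\mathbf T)$. The space $H^t_0$ consists of the functions of mean
zero. We put $\check g(\theta)=g(-\theta)$ and
$g^\ev=(g+\check g)/2$. The proof has five steps.
\medskip

\textsc{Step 1. Waves near the wall.}
Let $y=\nu(q)-\nu_0$, and regard functions of $q$ near $q_0$ as
functions of $y$. Fix a supersonic strip
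$\cS=\{|y|\le y_0\}\times\mathbf T$ on which $\p_y^2u_0>0$. Let $A(y)$
be the multiple of $(\mu\nu')^{1/2}$ with $A(0)=1$. The substitution
$u=Aw$ turns \eqref{hyp} into
\begin{equation}\label{KG}
w_{yy}-w_{\theta\theta}=V(y)w
\end{equation}
with a smooth function $V$. By Lemma \ref{l1}(1) we may normalize $U_k$
so that $w_k=U_k/A$ satisfies
\begin{equation}\label{phase}
w_k(0)=2\cos\vartheta_k,\quad w_k'(0)=-2k\sin\vartheta_k,\qquad
\vartheta_k=k\nu_0+\frac\pi4+O(k^{-1}).
\end{equation}
Define an operator $\cU$ by $\cU1=1$ and
$\cU e^{\pm ik\theta}=e^{\pm i\vartheta_k}e^{\pm ik\theta}$ for
$k\ge1$. It is real and unitary, and the reflection of $\cU g$ is
$\cU^{-1}\check g$.

For $f=\sum f_ke^{ik\theta}\in H^s_0$ let
$$
\omega_f=\sum_{k\ne0}\frac{f_k}{ik}\,U_{|k|}(q)\,e^{ik\theta}.
$$
By Lemma \ref{l1}(2), $\omega_f$ and the corresponding series in
$Z_{|k|}$ solve \eqref{H}. Their $C^{s-2}$ norms on compact subsets of
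$\{0<q<\hat q\}$ are at most $C\|f\|_s$. By the maximum principle and
interior estimates for $L$, the function $r\omega_f$ is smooth at
$j=0$. Its $C^2$ norm on a compact subsonic disc is at most $C\|f\|_s$.

In $\cS$ we write $\omega_f=A(w^0+w^1)$, where
$$
w^0=F_+(\theta+y)+F_-(\theta-y),\qquad F_\pm=\p_\theta^{-1}\cU^{\pm1}f .
$$
By \eqref{phase}, $w^1$ has zero Cauchy data on $y=0$, and
$w^1_{yy}-w^1_{\theta\theta}=V(w^0+w^1)$. The energy inequality gives,
for $|y|\le y_0$,
\begin{equation}\label{en}
\begin{aligned}
\|\p^\beta w^1(y,\cdot)\|&\le C\|f\|_s &&\text{for }|\beta|\le s+2,\\
\|\p_\theta^{i}w^1_y(y,\cdot)\|&\le C|y|\,\|f\|_s&&\text{for }i\le s+1 .
\end{aligned}
\end{equation}
In particular $\|\omega_f\|_{C^s(\cS)}\le C\|f\|_s$.

For a curve $y=\eta(\theta)$ in $\cS$ we write
$g|_\eta=g(\eta(\theta),\theta)$. By Minkowski's inequality,
\begin{equation}\label{tr}
\big\|g|_\eta-g(0,\cdot)\big\|\le\int_{|y|\le\sup|\eta|}\|g_y(y,\cdot)\|\,dy .
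\end{equation}
Apply this to the derivatives of $w^1$, and use the changes of variable
$\theta\mapsto\theta\pm\eta(\theta)$ for those of $w^0$. We obtain
\begin{equation}\label{tr2}
\big\|(\p^\beta\omega_f)|_\eta\big\|\le C\|f\|_s\qquad
\text{if }|\beta|\le s+1\text{ and }|\eta'|\le\tfrac12 .
\end{equation}
Traces of the highest order are defined by continuity from
trigonometric polynomials $f$.

Now put
$$
\xi(\theta)=\sin\ell\theta,\qquad Y=\p_\theta+\ep\xi'(\theta)\,\p_y .
$$
We call a curve $\eta$ \emph{admissible} if
$\|\eta-\ep\xi\|_s\le\ep^{3/2}$.

\begin{lemma}\label{l2}
Let $\ep$ be small, let $\eta$ be admissible, and let $h=f^{(s)}$. Then
\begin{equation}\label{struct}
\p_\theta^s\big[(Y\omega_f)|_\eta\big]
=B_+\cU h+B_-\cU^{-1}h+\ep\,\mathcal Kh+\ep^2\mathcal Eh ,
\end{equation}
where $\mathcal K$ and $\mathcal E$ are linear,
$\|\mathcal Kh\|\le C\|h\|_{-1}$, $\|\mathcal Eh\|\le C\|h\|$, and
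$$
B_\pm g=b_\pm\cdot g(\theta\pm\eta),\qquad
b_\pm=A(\eta)(1\pm\ep\xi')(1\pm\eta')^s .
$$
\end{lemma}

\begin{proof}
The contribution of $w^0$ to $(Y\omega_f)|_\eta$ is
$$
\sum_\pm\Big\{A(\eta)(1\pm\ep\xi')\,(\cU^{\pm1}f)(\theta\pm\eta)
+\ep\xi'A'(\eta)F_\pm(\theta\pm\eta)\Big\}.
$$
Differentiate this $s$ times. The terms with $s$ derivatives on $f$ are
the first two in \eqref{struct}. Each of the other terms has at most
$s-1$ derivatives on $f$ and a coefficient of size $O(\ep)$. This
coefficient is bounded in $L^\infty$ unless it contains $\eta^{(s)}$.
In that case it is bounded in $L^2$, and $f$ carries at most one
derivative. So these terms are bounded by $C\ep\|f\|_{s-1}$, and they
make up $\ep\mathcal Kh$.

The contribution of $w^1$ to the left side of \eqref{struct} is a sum
of terms $a\cdot(\p_y^i\p_\theta^{i'}w^1)|_\eta$ with $i+i'\le s+1$.
The coefficient $a$ contains at least $i$ factors that are derivatives
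of $\eta$ or of $\ep\xi$. By \eqref{en} and \eqref{tr}, the $L^2$ norm
of the trace is at most $C\ep^2\|f\|_s$, $C\ep\|f\|_s$ and $C\|f\|_s$
for $i=0$, $i=1$ and $i\ge2$, respectively. If $a$ contains
$\eta^{(s)}$, then $i+i'\le2$, and the same bounds for the trace hold
in $L^\infty$. Hence every such term is $O(\ep^2)\|f\|_s$ in $L^2$.
\end{proof}

\textsc{Step 2. The linear problem.}
The next lemma is the main point of the proof.

\begin{lemma}\label{l3}
For every sufficiently large even $s$ there are $\ep_0>0$ and $C$ with
the following property. If $0<\ep\le\ep_0$, $\eta$ is admissible and
$G\in H^s$, then there is $f\in H^s_0$ such that
$$
\big((Y\omega_f)|_\eta+G\big)^\ev\ \text{ is constant},\qquad
\|f\|_s\le C\ep^{-1}\|G^\ev\|_s .
$$
\end{lemma}

\begin{proof}
Let $Th$ be the even part of \eqref{struct}. Then $T$ is a bounded
operator from $H^0_0$ to the even functions in $H^0_0$. As $s$ is even,
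the equation to be solved is $Th=-\p_\theta^sG^\ev$. By duality it
suffices to prove that $\|T^*z\|\ge C^{-1}\ep\|z\|$ for all even $z$ of
mean zero.

Suppose that this fails for some $s$. Then there are a sequence
$\ep\to0$, admissible curves $\eta$, and even functions $z$ of mean
zero such that
\begin{equation}\label{contra}
\|z\|=1,\qquad\|T^*z\|=o(\ep).
\end{equation}
We omit the index of the sequence. We may assume that $z$ converges
weakly to some $z_*$. We shall show that $s$ is bounded by a constant
that depends only on $\gamma$, $q_0$ and $\ell$.
\smallskip

(a) \emph{The weak limit is zero.} Fix a trigonometric polynomial $f$
and let $\omega=\omega_f$. By Taylor's formula,
$$
(Y\omega)|_\eta=\p_\theta\big(\omega+\ep\xi\omega_y\big)(0,\cdot)
+O(\ep^{3/2})\qquad\text{in }H^s .
$$
So \eqref{contra} implies
\begin{equation}\label{low}
\big\langle z,\ \p_\theta^{s+1}(\omega+\ep\xi\omega_y)(0,\cdot)\big\rangle=o(\ep).
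\end{equation}
Write $z_*=\sum_{k\ge1}k^{-s-1}\lambda_k\cos k\theta$. The choice
$\omega=U_k\sin k\theta$ gives $U_k(q_0)\lambda_k=0$ for every $k\ge1$.

Next take $\omega=U_{k+\ell}\cos(k+\ell)\theta$. Then
$\p_\theta^{s+1}\omega$ is odd, so it is exactly orthogonal to $z$, and
we may divide \eqref{low} by $\ep$. Since
$$
2\xi\cos(k+\ell)\theta=\sin(k+2\ell)\theta-\sin k\theta,
$$
we find $U'_{k+\ell}(q_0)(\lambda_{k+2\ell}-\lambda_k)=0$. If
$U_k(q_0)\neq0$, then $\lambda_k=0$. If $U_k(q_0)=0$, Lemma
\ref{l1}(3)(ii) gives $\lambda_k=\lambda_{k+2\ell}=0$. Thus $z_*=0$.
\smallskip

(b) \emph{The two wave components.} Put $g_\pm=B_\pm^*z$. Uniformly in
$\theta$,
\begin{equation}\label{b}
b_\pm=1+\ep\big(\pm(s+1)\xi'+A'(0)\xi\big)+o(\ep).
\end{equation}
For $g\in H^1$ we have
$$
\ip{g_\pm-z}{g}=\ip{b_\pm z}{g(\theta\pm\eta)-g}+\ip{(b_\pm-1)z}{g}.
$$
The first term is at most $(\ep+o(\ep))\|g\|_1$ in modulus. By (a) and
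\eqref{b}, $(b_\pm-1)z/\ep$ tends to zero weakly in $L^2$, hence
strongly in $H^{-1}$. Therefore
\begin{equation}\label{weak}
\|g_\pm-z\|_{-1}\le\ep+o(\ep).
\end{equation}

From now on, $O_*(\ep)$ denotes a quantity $a$ for which
$\limsup|a|/\ep$ has a bound \emph{independent of $s$}. Let $\chi$ be a
fixed real trigonometric polynomial. A change of variable and \eqref{b}
give
\begin{equation}\label{gain}
\int\chi g_\pm^2=\int\frac{\chi(\theta\pm\eta)\,b_\pm^2}{1\pm\eta'}\,z^2
=\int\chi z^2\pm2s\ep\int\xi'\chi z^2+O_*(\ep).
\end{equation}
In particular $\|g_\pm\|\to1$, and by \eqref{weak} $g_\pm$ tends weakly
to zero. Apply \eqref{gain} to $\check\chi$ and use that $z$ and $\xi'$
are even. This yields
\begin{equation}\label{gain2}
\int\chi\,\check g_\pm^{\,2}=\int\chi z^2\pm2s\ep\int\xi'\chi z^2+O_*(\ep).
\end{equation}

We now take the adjoint of \eqref{struct}. The functions
$\mathcal K^*z$ are bounded in $H^1$, and
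$\int g_\pm=\int(b_\pm-1)z=O(\ep)$. So \eqref{contra} shows that
$\ep^{-1}(\cU^{-1}g_++\cU g_-)$ stays in a compact subset of $L^2$.
Put $\cV=\cU^2$. Then
\begin{equation}\label{rel}
g_+=-\cV g_-+\ep\varrho_1,\qquad \check g_-=-\cV\check g_++\ep\varrho_2,
\end{equation}
where $\varrho_1$ and $\varrho_2$ stay in a compact subset of $L^2$.
The second relation follows from the first by reflection.
\smallskip

(c) \emph{The commutator.} Let $\alpha=2\nu_0$ and
$\chi_\alpha=\chi(\cdot-\alpha)$. By \eqref{phase}, the symbol of $\cV$
is $i\,\mathrm{sgn}(k)\,e^{ik\alpha}+O(1/|k|)$. Considering each
Fourier mode of $\chi$ separately, we see that
\begin{equation}\label{comm}
\cV^{-1}\chi\cV=\chi_\alpha+\Xi,\qquad \|\Xi g\|\le C_\chi\|g\|_{-1}.
\end{equation}
Here $\Xi$ is symmetric, and neither $\Xi$ nor $C_\chi$ depends on $s$.
The scalar product of a weakly null sequence with a relatively compact
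one tends to zero. Hence \eqref{rel} and \eqref{comm} give
\begin{align}
\int\chi g_+^2&=\int\chi_\alpha g_-^2+\ip{\Xi g_-}{g_-}+o(\ep),\label{id1}\\
\int\chi\,\check g_-^{\,2}&=\int\chi_\alpha\check g_+^{\,2}
+\ip{\Xi\check g_+}{\check g_+}+o(\ep).\label{id2}
\end{align}
Subtract \eqref{id2} from \eqref{id1}. Since $\check z=z$, it follows
from \eqref{weak} that $\|g_--\check g_+\|_{-1}\le2\ep+o(\ep)$.
Consequently
$$
\ip{\Xi g_-}{g_-}-\ip{\Xi\check g_+}{\check g_+}
=\ip{\Xi(g_--\check g_+)}{g_-+\check g_+}=O_*(\ep).
$$
We evaluate the four integrals by \eqref{gain} and \eqref{gain2}. The
terms of order one cancel, and there remains
$$
4s\ep\int\xi'\,(\chi+\chi_\alpha)\,z^2=O_*(\ep).
$$
Choose $\chi=\cos\ell(\theta+\nu_0)$. Then
$\xi'(\chi+\chi_\alpha)=2\ell\cos(\ell\nu_0)\cos^2\ell\theta$, and
$\cos\ell\nu_0\ne0$ by Lemma \ref{l1}(3)(i). Thus
\begin{equation}\label{cos}
\limsup\int z^2\cos^2\ell\theta\le\frac{C_*}s
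\end{equation}
with $C_*$ independent of $s$.

Finally, use \eqref{id1} with $\chi=\cos^2\ell\theta$. As
$\|g_-\|_{-1}\to0$, it shows that $\int(\chi-\chi_\alpha)z^2\to0$. So
\eqref{cos} also holds with $\cos^2\ell(\theta-\alpha)$ in place of
$\cos^2\ell\theta$. By Lemma \ref{l1}(3)(i),
$$
\cos^2\ell\theta+\cos^2\ell(\theta-\alpha)
=1+\cos(\ell\alpha)\cos(2\ell\theta-\ell\alpha)\ge\tfrac12 .
$$
Since $\|z\|=1$, we conclude that $s\le4C_*$. The lemma therefore holds
for all even $s>4C_*$.
\end{proof}

We fix such an $s$ for the rest of the proof.
\medskip

\textsc{Step 3. The free stream.}
Let $\delta=\rho(q_\infty)q_\infty$ and $j_\infty=(\delta,0)$. Let $q_1$
be the speed at $y=y_0$, and fix a disc $D=\{|j|<r_1\}$ whose closure
is subsonic. The function
$$
\Lambda_\delta(j)=\frac12\log\Big(\frac{(j_1-\delta)^2}{1-M(q_\infty)^2}+j_2^2\Big)
$$
is annihilated, away from $j_\infty$, by the operator $L$ with its
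coefficients frozen at $j_\infty$.

\begin{lemma}\label{l4}
For small $\delta\ge0$ there is a smooth solution
$(u^\delta,\psi^\delta)$ of \eqref{H} for $0<q\le q_1$,
$(q,\theta)\ne(q_\infty,0)$, with the following properties.

$(1)$ As $\delta\to0$, it tends to $(u_0,\psi_0)$ in
$C^\infty([q',q_1]\times\mathbf T)$ for every $q'>0$.

$(2)$ $\Psi^\delta=ru^\delta$ is smooth in $D\setminus\{j_\infty\}$,
and $\Psi^\delta=\Lambda_\delta+h_\delta$, where
$$
|\nabla h_\delta|\le C|j-j_\infty|^{-1/3},\qquad
|\nabla^2h_\delta|\le C|j-j_\infty|^{-4/3}\qquad\text{for }|j|\le r_1/2 .
$$
\end{lemma}

\begin{proof}
By \eqref{vortex}, $\Psi_0:=ru_0=\rho-\psi_0$ equals
$\Lambda_0=\log|j|$ plus a smooth function $h_0$. This settles the case
$\delta=0$.

Let $\delta>0$. Uniformly in $\delta$, the function $L\Lambda_\delta$,
computed pointwise, is $O(|j-j_\infty|^{-1})$, and its gradient is
$O(|j-j_\infty|^{-2})$. Hence $L\Lambda_\delta\to L\Lambda_0$ in
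$L^{3/2}(D)$. By \cite[Theorem 9.15 and Lemma 9.17]{GT}, the problem
$$
Lh_\delta=-L\Lambda_\delta\ \text{ in }D,\qquad
h_\delta=\Psi_0-\Lambda_\delta\ \text{ on }\p D
$$
has a unique solution in $W^{2,3/2}(D)\subset C^{0,2/3}(\bar D)$, and
$h_\delta\to h_0$ in this space. We obtain (2) from the interior
Schauder estimates for $h_\delta-h_\delta(j_\infty)$ on discs of radius
$|j-j_\infty|/2$ centered at $j$. Elliptic regularity also gives
$\Psi^\delta\to\Psi_0$ in $C^\infty_{\rm loc}(\bar D\setminus\{0\})$.

It remains to continue the solution beyond $D$. Let $d_k(r)$ be the
Fourier coefficients of $\Psi^\delta-\Psi_0$ on $2\delta\le r\le r_1$.
They satisfy
$$
(1-M^2)d_k''+r^{-1}d_k'-k^2r^{-2}d_k=0,\qquad d_k(r_1)=0,\qquad
|d_k(2\delta)|\le C|\log\delta| .
$$
For $k\ne0$ the function $r^{-|k|}$ is a supersolution of this
equation. The maximum principle gives
$|d_k(r)|\le C|\log\delta|\,(2\delta/r)^{|k|}$. By the equation on
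$[r_1/2,r_1]$,
$$
|d_k'(r_1)|\le Ck^2|\log\delta|\,(4\delta/r_1)^{|k|}.
$$
Continue each mode up to $q=q_1$ by the system \eqref{ode}, which is
regular at $q=c_*$. By Gronwall's inequality this increases its size by
a factor of at most $e^{C|k|}$. For small $\delta$ the series of the
modes $k\neq0$ therefore converges with all its derivatives, and it
tends to zero with $\delta$. The mode $k=0$ tends to zero because its
Cauchy data at $r_1$ do. This proves (1).
\end{proof}

\textsc{Step 4. A symmetric wall.}
Let $d=\p_y^2u_0(0)>0$. Since $U_\ell(q_0)=0$, we have
$U_\ell'(q_0)\ne0$. Let $u_1$ be the multiple of $U_\ell\sin\ell\theta$
for which
$$
u_1(0,\theta)=0,\qquad \p_yu_1(0,\theta)=-d\,\xi(\theta).
$$
Given $\ep$, take $q^\sharp$ so small that
$\|u^\delta-u_0\|_{C^{s+3}(\cS)}\le\ep^3$ whenever
$q_\infty\le q^\sharp$. We look for $u$ in the form
\begin{equation}\label{ansatz}
u=u^\delta+\ep u_1+\omega_f,\qquad
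f\in\cB:=\{f\in H_0^s:\ \|f\|_s\le\ep^{7/4}\}.
\end{equation}
Here $u-u_0=O(\ep)$ in $C^s(\cS)$. So for small $\ep$ the equation
$u_y=0$ has exactly one solution $y=\eta_f(\theta)$ in $\cS$, and
$\eta_f=O(\ep)$ in $C^{s-1}$.

We claim that $\eta_f$ is admissible. For small $t$, let
$y=\Theta(t,\theta)$ be the solution of $\p_y(u^\delta+\ep u_1)=t$. The
function $\Theta$ is bounded in $C^{s+1}$, and
$\Theta(0,\cdot)=\ep\xi+O(\ep^2)$ in $C^s$. Moreover
$\eta_f=\Theta(-g,\cdot)$, where $g=(\p_y\omega_f)|_{\eta_f}$. If $f$
is a trigonometric polynomial, then $\eta_f$ is smooth, and the chain
rule and \eqref{tr2} give
$$
\|\eta_f-\Theta(0,\cdot)\|_s\le C\|g\|_s\le C(1+\|\eta_f\|_s)\|f\|_s .
$$
After absorbing $\|\eta_f\|_s$ we get
$$
\|\eta_f-\ep\xi\|_s\le C(\ep^2+\|f\|_s)\le\ep^{3/2}.
$$
For general $f\in\cB$ the claim follows by truncating the Fourier
series and using weak compactness.

Next we estimate the error made by the first two terms of
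\eqref{ansatz}. We have $\p_yu_0=d\,y+O(y^2)$ and
$u_1=-d\,\xi y+O(y^2)$. In $Y(u_0+\ep u_1)$ the two terms of order
$\ep y$ cancel, so that
$$
Y(u_0+\ep u_1)=-d\,\ep^2\xi\xi'+\ep y^2G_1(y,\theta)+\ep^2yG_2(y,\theta)
$$
with fixed smooth functions $G_1$ and $G_2$. The function $\xi\xi'$ is
odd. Hence, for every admissible $\eta$,
\begin{equation}\label{res}
\big\|\big(Y(u^\delta+\ep u_1)|_\eta\big)^\ev\big\|_s\le C\ep^3 .
\end{equation}

For $f\in\cB$, let $\Phi(f)$ be the set of all $\bar f\in\cB$ such that
$$
\Big(Y\big(u^\delta+\ep u_1+\omega_{\bar f}\big)\big|_{\eta_f}\Big)^\ev
\quad\text{is constant.}
$$
This set is convex. By Lemma \ref{l3} and \eqref{res} there is a
solution $\bar f$ with $\|\bar f\|_s\le C\ep^2\le\ep^{7/4}$, so
$\Phi(f)$ is not empty.

Give $\cB$ the topology of $H^{s-1}$, in which it is compact. In this
topology $\omega_f\in C^2(\cS)$ and $\eta_f\in C(\mathbf T)$ depend
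continuously on $f$. Thus $\Phi$ has a closed graph. The Kakutani--Fan
theorem \cite{Fa} states that a map with closed graph from a nonempty
compact convex subset of a locally convex space to its nonempty convex
subsets has a fixed point. So there is $f\in\cB$ with $f\in\Phi(f)$.

Fix this $f$ and the function $u$ in \eqref{ansatz}. Let
$q=Q(\theta)$ be the curve $y=\eta_f(\theta)$, and let
$p=u|_{\eta_f}$. On this curve $u_y=0$, and hence
$$
(Yu)|_{\eta_f}=u_\theta|_{\eta_f}=p' .
$$
The even part of $p'$ is therefore constant. It has mean zero, so it
vanishes, and $p$ is even. On the other hand
$\eta_f=\ep\sin\ell\theta+O(\ep^{3/2})$ uniformly, so $Q$ is not even.

We also have $p=1/q_0+O(\ep)$ in $C^{s-1}$, and thus $p+p''>0$. By
\eqref{wall}, $W$ runs once counterclockwise around a strictly convex
domain $P$. Since $Rn(\theta)=n(-\theta)$ and $Re(\theta)=-e(-\theta)$,
we have $RW(\theta)=W(-\theta)$. In particular $RP=P$.
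\medskip

\textsc{Step 5. Return to the physical plane.}
Let $\psi$ be the partner of $u$ in \eqref{H}. Consider the map $X$ on
the punctured closed disc
$$
\mathcal D=\{qe(\theta):\ 0\le q\le Q(\theta)\}\setminus\{(q_\infty,0)\}
$$
of the velocity plane. It is of class $C^{s-3}$ there. Near the origin
this follows from \eqref{L}.

We first show that the Jacobian of $X$ is negative. We have
$|\nabla^2\Lambda_\delta|\ge C^{-1}|j-j_\infty|^{-2}$. By Lemma
\ref{l4}(2) there is a fixed $r_2\in(0,r_1/2)$ such that
$|\nabla^2\Psi^\delta|\ge1$ for $|j|\le r_2$, $j\ne j_\infty$, and all
small $\delta$. The Hessian of $r(\ep u_1+\omega_f)$ is $O(\ep)$ in
this disc. So $\Psi=ru$ satisfies $\nabla^2\Psi\ne0$ there. As
$L\Psi=0$ and $L$ is elliptic, it follows that $\det\nabla^2\Psi<0$.
By \eqref{L}, this determinant is the Jacobian of $X$ with respect to
$j$, and the map $v\mapsto j$ preserves orientation.

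On the rest of $\mathcal D$, the function $\psi$ is as close to
$\psi_0$ in $C^1$ as we wish, provided that $\ep$ and then $q^\sharp$
are small. Since $\psi_0'=-\rho/q$, the determinant \eqref{jac} is
negative there too.

Next we show that $X$ is one-to-one. It maps the outer boundary of
$\mathcal D$ homeomorphically onto $\p P$, with the counterclockwise
orientation. Near the puncture
$$
X=(\nabla\Lambda_\delta)^\perp+O(|j-j_\infty|^{-1/3}).
$$
So $|X|\to\infty$ at the puncture, and the image of a small circle
around it winds once counterclockwise around any given point.

Because the Jacobian is negative, the number of preimages of a point
$x\notin\p P$ is the winding number about $x$ of the image of the small
circle minus that of $\p P$. It equals $0$ for $x\in P$ and $1$ for
$x\in\Omega$. No interior point of $\mathcal D$ is mapped to $\p P$,
for otherwise $X$ would cover points of $P$. Therefore $X$ is a
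$C^{s-3}$ diffeomorphism of $\mathcal D$ onto $\bar\Omega$.

Let $v=X^{-1}$. As shown in Section 1, $v$ solves \eqref{eq}; at the
stagnation point, if there is one, this holds by continuity. It tends
to $(q_\infty,0)$ at infinity, because $X$ is bounded away from the
puncture. It is tangent to $\p P$ by \eqref{wall}.

The field $\tilde v(x)=-Rv(Rx)$ has the same properties, since $RP=P$.
On the wall,
$$
v(W(\theta))=Q(\theta)e(\theta),\qquad
\tilde v(W(\theta))=Q(-\theta)e(\theta).
$$
As $Q$ is not even, $v\ne\tilde v$. As $p$ is even, the two flows have
the same circulation
$$
\Gamma=-\int_0^{2\pi}Q(\theta)(p+p'')\,d\theta
=-\int_0^{2\pi}Q(-\theta)(p+p'')\,d\theta .
$$

The speed of both flows is at most $\max Q$, and $Q=q_0+O(\ep)$. The
supersonic region of $v$ is the image under $X$ of the ring
$\{c_*<q\le Q(\theta)\}$, and that of $\tilde v$ is its mirror image.
This proves (3). Finally we dilate the physical plane by the factor
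$q_0$. This preserves \eqref{eq} and the velocity at infinity, and it
replaces $p$ by $q_0p=1+O(\ep)$. Since $s\ge m+3$, statements (1) and
(2) hold as well. The proof of Theorem \ref{thm1} is complete.

\begin{remark}
The wall speeds of the two flows differ by a quantity of order $\ep$,
whereas $p-1/q_0=O(\ep^{7/4})$. Part (a) of the proof of Lemma \ref{l3}
explains this. The resonant mode $\ell$ is controlled through its
interaction with the even mode $2\ell$. Thus the asymmetric wave is a
subharmonic response to a smaller, symmetric corrugation of the wall.
\end{remark}

\begin{remark}
The profile is constructed together with the flows, and it depends on
$m$ and $q_\infty$. We do not obtain one pair of flows that is smooth
to all orders up to the wall, because $\ep_0$ in Lemma \ref{l3} depends
on $s$.
\end{remark}

\begin{remark}
In our examples the circulation is not zero and the whole wall is
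supersonic. Theorem \ref{thm1} does not decide uniqueness in the
narrower class of flows whose supersonic regions are pockets on the
profile. Nor does it treat airfoils with the Kutta condition, for which
the multiple solutions of \cite{SJ} still lack a proof.
\end{remark}

\end{document}
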